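\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,urlcolor=blue,citecolor=blue]{hyperref}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\ed}{ed}
\DeclareMathOperator{\lie}{Lie}
\DeclareMathOperator{\ch}{char}
\DeclareMathOperator{\trdeg}{trdeg}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Invariant pencils and essential dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Fakhruddin's theorem on finite group
  schemes of essential dimension one, including the list of the
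  infinitesimal ones. The proof constructs a two-dimensional
  representation directly, so it also gives the lift from $PGL_{2/k}$
  to $GL_{2/k}$ for all such group schemes over any field $k$.
\end{abstract}

\maketitle

\section{Introduction}

The essential dimension $\ed_k(G)$ of a finite group scheme $G$ over a
field $k$ is the least integer $d$ such that every $G$-torsor over
every extension field $F$ of $k$ descends to an intermediate field
$F_0$ with $\trdeg_k(F_0) \leq d$. It vanishes only for the trivial
group, so the first case to understand is $\ed_k(G) = 1$. We give an
elementary proof of the following result.

\begin{thm} \label{thm:main}
  Let $k$ be any field.
  \begin{enumerate}
  \item A finite group scheme $G$ over $k$ has $\ed_k(G) = 1$ if and
    only if $G$ is non-trivial, $\dim_k \lie(G) \leq 1$, and $G$ has
    an embedding in $PGL_{2/k}$ which lifts to $GL_{2/k}$.
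  \item There are infinitesimal group schemes of essential dimension
    one over $k$ precisely when $\ch(k) = p > 0$. Up to isomorphism
    they are the following, where $n \geq 1$ is arbitrary:
    \begin{enumerate}
    \item $\alpha_{p^n}$;
    \item $\mu_{p^n}$;
    \item for odd $p$, the forms of $\mu_{p^n}$ which are split by a
      quadratic extension of $k$.
    \end{enumerate}
  \end{enumerate}
\end{thm}

An infinitesimal group scheme is non-trivial exactly when its Lie
algebra is non-zero, so this contains the main theorem of Fakhruddin
\cite[Theorem 1.1]{Fak}. That theorem consists of (2), of (1) for
infinitesimal $G$, and of the embedding in $PGL_{2/k}$ and the bound
on $\lie(G)$ for arbitrary $G$. For constant groups (1) is due to
Ledet \cite{Led}, and the groups which occur were determined by Chu,
Hu, Kang and Zhang \cite{CHKZ}, extending work of Buhler and
Reichstein \cite{BR}. Fakhruddin also proved (1) when $k$ is perfect
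and the \'etale quotient of $G$ is constant \cite[Theorem 4.1]{Fak}.
The existence of the lift in general is left open in
\cite[\S 4.1]{Fak}, and appears to be new.

\smallskip

As in the earlier work, the starting point is L\"uroth's theorem. If
$\ed_k(G) = 1$, it provides a $G$-stable subfield $k(P/Q)$ of the
function field of a representation, with $P$ and $Q$ coprime
polynomials. A constant group acts on $P/Q$ by fractional linear
substitutions, and unique factorisation then shows that it preserves
the pencil $kP + kQ$; this is the idea behind Ledet's theorem. For a
group scheme one must use points with values in non-reduced rings, and
both steps of this argument break down. Our observation (Proposition
\ref{prop:pencil}) is that the pencil is preserved all the same,
because it can be read off from the equation
\[
  P(x)Q(y) - Q(x)P(y) = 0
\]
of the equivalence relation defined by the subfield. This gives the
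embedding and its lift at once. The list in (2) then comes from
looking at a single $2 \times 2$ matrix, a generator of $\lie(G)$.

The proof in \cite{Fak} obtains the embedding from a criterion for
extending rational actions on curves. For the lift and the list it
uses a theorem that infinitesimal group schemes with one-dimensional
Lie algebra are unipotent or multiplicative, the smoothness of
centralisers, a fixed point argument, and a computation of essential
$2$-dimension by L\"otscher, MacDonald, Meyer and Reichstein. None of
these is needed here.

\subsection{} \label{sec:conv}

Subgroups, kernels, intersections and stabilisers are scheme
theoretic. We write $Z$ for the group of scalar matrices in
$GL_{2/k}$. To say that $G$ has an embedding in $PGL_{2/k}$ which lifts
is to say that $G$ can be realised as a subgroup of $GL_{2/k}$ with
$G \cap Z = 1$.

For a $k$-vector space $W$ and a commutative $k$-algebra $R$ we put
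$W_R = R \otimes_k W$. We view an action of $G$ on $\spec(A)$ as an
action of $G(R)$ on the $R$-algebra $A_R$, functorial in $R$. A
subspace $W \subset A$ is \emph{stable} if $G(R)$ preserves $W_R$ for
all $R$.

Besides descent and basic facts about Lie algebras, $\G_a$ and groups
of multiplicative type, for which see \cite{DG}, we use two classical
results.
\begin{itemize}
\item \emph{L\"uroth's theorem}, in the form due to Igusa \cite{Igu}:
  a field $K$ with $k \subset K \subset k(x_1,\dots,x_r)$ and
  $\trdeg_k(K) = 1$ is of the form $k(t)$.
\item \emph{Existence of quotients}: if a finite group scheme $G$ acts
  on a quasi-projective variety, then the points with trivial
  stabiliser form a $G$-stable open subset $U$, the quotient $U/G$
  exists as a scheme of finite type over $k$, and $U \to U/G$ is a
  $G$-torsor. See \cite[III, \S 2, 6.1]{DG} or \cite[\S 2]{Bri}.
\end{itemize}

\section{Preliminary results}

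\subsection{An invariant pencil}

Let $S = k[x_1,\dots,x_r]$ and let $L$ be its fraction field. Fix
$t \in L \setminus k$, put $K = k(t)$, and write $t = P/Q$ with
$P, Q \in S$ coprime. Since $t \notin k$, the polynomials $P$ and $Q$
are linearly independent over $k$. We identify $S \otimes_k S$ with
the polynomial ring $k[x,y]$ in two sets of $r$ variables, and put
\[
  \Delta = P \otimes Q - Q \otimes P = P(x)Q(y) - Q(x)P(y) \neq 0 .
\]
This polynomial, and statements close to the next lemma, are familiar
from proofs of L\"uroth's theorem; compare \cite{GRS} and \cite{OS}.

\begin{lem} \label{lem:kernel}
  The kernel of the natural map $S \otimes_k S \to L \otimes_K L$ is
  generated by $\Delta$.
\end{lem}

\begin{proof}
  The ring $L \otimes_k L$ is obtained from $k[x,y]$ by inverting all
  non-zero products $u(x)v(y)$, and $L \otimes_K L$ is its quotient by
  the ideal generated by
  $t \otimes 1 - 1 \otimes t = \Delta/(Q \otimes Q)$. So $f$ lies in
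  the kernel if and only if $\Delta$ divides $u(x)v(y)f$ for some
  non-zero $u$ and $v$. It therefore suffices to show that $\Delta$
  has no non-constant factor in $x$ alone or in $y$ alone. As $P(y)$
  and $Q(y)$ are linearly independent over $k$, a factor in $x$ alone
  divides both $P(x)$ and $Q(x)$, so it is constant. The same holds
  for $y$ by symmetry.
\end{proof}

\begin{prop} \label{prop:pencil}
  Let $G$ be a finite group scheme acting on $L$, by an action which
  extends a linear action on the variables $x_i$. If $K$ is stable,
  then so is $W = kP + kQ$.
\end{prop}

\begin{proof}
  Let $g \in G(R)$. Since $g$ preserves $S_R$ and $K_R$, the
  automorphism $g \otimes g$ is defined on both sides of the map
  \[
    R[x,y] = S_R \otimes_R S_R \longrightarrow L_R \otimes_{K_R} L_R
  \]
  and commutes with it. It therefore preserves the kernel, which is
  $R[x,y]\Delta$ by Lemma \ref{lem:kernel} and the flatness of $R$
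  over $k$. It also preserves total degrees, since the action is
  linear. A multiple of $\Delta$ of degree at most $\deg(\Delta)$ lies
  in $R\Delta$, as one sees by expanding in a $k$-basis of $R$. Hence
  \begin{equation} \label{eq:delta}
    gP \otimes gQ - gQ \otimes gP = c\,(P \otimes Q - Q \otimes P)
  \end{equation}
  for some $c \in R$. Now $gP$ and $gQ$ are part of an $R$-basis of
  $S_R$, because $P$ and $Q$ are. So there is an $R$-linear form
  $\lambda$ on $S_R$ with $\lambda(gP) = 0$ and $\lambda(gQ) = 1$.
  Applying $\mathrm{id} \otimes \lambda$ to \eqref{eq:delta} gives
  \[
    gP = c\lambda(Q)P - c\lambda(P)Q \in W_R .
  \]
  In the same way $gQ \in W_R$.
\end{proof}

\begin{ex}
  Linearity cannot be dropped. In characteristic $p$ the formula
  $t \mapsto t + at^{p^2}$, with $a^p = 0$, defines an action of
  $\alpha_p$ on $k[t]$ and on $k(t)$ for which $kt + k$ is not stable.
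\end{ex}

\subsection{Infinitesimal groups of matrices}

Throughout this subsection $k$ has characteristic $p > 0$. Recall that
the infinitesimal subgroups of $\G_a$ and $\G_m$ are the
$\alpha_{p^n}$ and the $\mu_{p^n}$, and that every homomorphism
$\mu_p \to \G_a$ is trivial. Let $B \subset PGL_{2/k}$ be the group of
transformations $z \mapsto az + b$, and $\G_a \subset B$ the subgroup
of translations.

\begin{lem} \label{lem:affine}
  An infinitesimal subgroup $G \subset B$ with $\lie(G) = \lie(\G_a)$
  is equal to $\alpha_{p^n} \subset \G_a$ for some $n \geq 1$.
\end{lem}

\begin{proof}
  We regard $a$ and $b$ as functions on $G$, so $a$ is a character and
  \begin{equation} \label{eq:cocycle}
    b(gh) = b(g) + a(g)b(h) .
  \end{equation}
  The map $b: G \to \A^1_k$ is injective on the tangent space at the
  only point of $G$, so it is a closed immersion. The group
  $N = \ker(a) = G \cap \G_a$ has non-zero Lie algebra, so
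  $N = \alpha_q$ with $q = p^n$ and $n \geq 1$.

  Let $H = \ker(a^p)$, so that $H/N \cong a(G) \cap \mu_p$. On $H$ we
  have $a^q = 1$, and the $q$-th power of \eqref{eq:cocycle} shows
  that $b^q: H \to \G_a$ is a homomorphism. It vanishes on $N$, so it
  factors through $H/N \subset \mu_p$ and is therefore zero. Thus $b$
  embeds the scheme $H$ in $\alpha_q$, and comparing orders gives
  $H = N$. The infinitesimal subgroup $a(G)$ of $\G_m$ then meets
  $\mu_p$ trivially, so it is trivial and $G = N$.
\end{proof}

\begin{prop} \label{prop:list}
  The infinitesimal subgroups $G \subset GL_{2/k}$ with $G \cap Z = 1$
  and $\dim_k \lie(G) = 1$ are, up to isomorphism, exactly the group
  schemes listed in Theorem \ref{thm:main}(2).
\end{prop}

\begin{proof}
  Let $G$ be such a subgroup and let $X$ be a matrix spanning
  $\lie(G)$. It is not scalar, since $G \cap Z = 1$. As $\lie(G)$ is
  closed under $p$-th powers and under conjugation by $G$, there are
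  $c \in k$ and a character $\chi$ of $G$ such that
  \[
    X^p = cX, \qquad gXg^{-1} = \chi(g)X .
  \]

  If $c = 0$, then $X$ is nilpotent, and after a change of basis
  $X = \left(\begin{smallmatrix} 0 & 1 \\ 0 & 0
    \end{smallmatrix}\right)$.
  The equation $gX = \chi(g)Xg$ shows that $G$ is upper triangular.
  Lemma \ref{lem:affine}, applied to the isomorphic image of $G$ in
  $B$, gives $G \cong \alpha_{p^n}$.

  If $c \neq 0$, conjugating the equation $X^p = cX$ gives
  $\chi^{p-1} = 1$. Since $G$ is infinitesimal and $\mu_{p-1}$ is
  \'etale, $\chi$ is trivial, i.e., $G$ commutes with $X$. Let $k'$ be
  the splitting field of the characteristic polynomial of $X$. Then
  $[k':k] \leq 2$, and if $p = 2$ then $k' = k$ because $X(X-c) = 0$.
  The polynomial $z^p - cz$ is separable and $X$ is not scalar, so
  over $k'$ we may take $X$ to be diagonal with distinct entries. Then
  $G_{k'}$ is diagonal, and the ratio of the diagonal entries embeds it
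  in $\G_m$. So $G_{k'} \cong \mu_{p^n}$, and $G$ is of type (b) or
  (c).

  Conversely, all the listed groups are infinitesimal with
  one-dimensional Lie algebra. We realise $\alpha_{p^n}$ and
  $\mu_{p^n}$ by the matrices
  $\left(\begin{smallmatrix} 1 & b \\ 0 & 1 \end{smallmatrix}\right)$
  and
  $\left(\begin{smallmatrix} a & 0 \\ 0 & 1 \end{smallmatrix}\right)$.
  Let $p$ be odd and let $G \not\cong \mu_{p^n}$ be a form of
  $\mu_{p^n}$ split by a quadratic extension $k'$. The Galois action
  on its character group $\Z/p^n\Z$ is non-trivial and becomes trivial
  over $k'$. Hence $k'/k$ is separable, and its non-trivial
  automorphism acts by $-1$, the only element of order two in
  $(\Z/p^n\Z)^\times$. So $G$ is the $p^n$-torsion of the norm one
  torus of $k'/k$. Multiplication on $k' \cong k^2$ embeds this torus
  in $SL_{2/k}$. Then $G \cap Z$ is an infinitesimal subgroup of the
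  \'etale group $\mu_2$, so it is trivial.
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The trivial group has essential dimension zero, so let $G$ be a
  non-trivial finite group scheme. Embed $G$ in some $GL_{m/k}$ and
  let it act by multiplication on the space of $m \times m$ matrices.
  This is a linear action; let $S$ be the polynomial ring of this
  space and $L$ its function field. The $G$-torsor
  $GL_{m/k} \to GL_{m/k}/G$ is a finite morphism, so its generic fibre
  is a $G$-torsor $\spec(L) \to \spec(F)$.

  By definition, this descends to a torsor $\spec(K) \to \spec(F_0)$
  with $\trdeg_k(F_0) \leq \ed_k(G)$. The equivariant isomorphism
  $K \otimes_{F_0} F \cong L$ makes $K$ a stable subring of $L$. Its
  dimension over $F_0$ is the order of $G$, so $K$ is a field and
  $K \neq k$. As $k$ is algebraically closed in $L$, we get
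  \begin{equation} \label{eq:lower}
    1 \leq \trdeg_k(K) = \trdeg_k(F_0) \leq \ed_k(G) .
  \end{equation}

  Suppose that $\ed_k(G) = 1$. By \eqref{eq:lower} and L\"uroth's
  theorem, $K = k(t)$ with $t = P/Q$ and $P, Q \in S$ coprime.
  Proposition \ref{prop:pencil} gives a representation
  \[
    G \to GL(W) \cong GL_{2/k}, \qquad W = kP + kQ .
  \]
  If $g \in G(R)$ acts on $W_R$ by a scalar, then it fixes $t$, so it
  acts trivially on $K_R$, which is a localisation of $R[t]$. Since
  $\spec(K)$ is a torsor, $g = 1$. The composite $G \to PGL_{2/k}$
  thus has trivial kernel, so it is an embedding, and it lifts by
  construction. Moreover $K = F_0[t]$, so the $K$-algebra
  \[
    \mathcal{O}(G_K) \cong K \otimes_{F_0} K
  \]
  is generated by one element. Hence $G_K$ is a closed subscheme of
  $\A^1_K$, and $\dim_k \lie(G) \leq 1$.

  The converse is the usual versality argument, as in \cite[\S 3]{Fak};
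  we spell it out in terms of twists (compare \cite{DR}). Suppose that
  $G \subset GL_{2/k}$, $G \cap Z = 1$ and $\dim_k \lie(G) \leq 1$.
  The non-trivial elements of $G(\bar{k})$, together with a basis of
  $\lie(G)$, form a finite set of non-scalar matrices. Choose a line
  in $\bar{k}^2$ which is preserved by none of them. Its stabiliser in
  $G_{\bar{k}}$ has only one point, and its Lie algebra is zero
  because $\dim_k \lie(G) \leq 1$. This stabiliser is therefore
  trivial. So there is a non-empty $G$-stable open subset
  $U \subset \PP^1_k$ for which $U \to U/G$ is a $G$-torsor over a
  curve.

  Let $T$ be a $G$-torsor over an extension $E$ of $k$. We must show
  that $T$ descends to a subfield of transcendence degree at most one,
  so we may assume that $E$ is infinite. The twist by $T$ of the
  representation $k^2$ is a two-dimensional vector space over $E$, so
  the twist of $\PP^1_k$ is $\PP^1_E$. The twist of $U$ is a non-empty
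  open subset of $\PP^1_E$, so it has an $E$-point. Such a point is an
  equivariant map $T \to U$, and it exhibits $T$ as the pullback of
  $U \to U/G$ by a morphism $\spec(E) \to U/G$. Thus $T$ descends to
  the residue field of a point of the curve $U/G$. Together with
  \eqref{eq:lower} this gives $\ed_k(G) = 1$, and (1) is proved.

  Finally, an infinitesimal group scheme is trivial if $\ch(k) = 0$,
  by Cartier's theorem \cite[II, \S 6, 1.1]{DG}, and in general it is
  trivial exactly when its Lie algebra is zero. So (2) follows from
  (1) and Proposition \ref{prop:list}.
\end{proof}

\section{An application of the main theorem}

The lift is now available for non-constant \'etale group schemes as
well. It shows that the exclusion of $p = 2$ in Theorem
\ref{thm:main}(2)(c) is a case of a parity condition which holds in
every characteristic.

\begin{cor} \label{cor:forms}
  Let $n > 1$ and let $G \not\cong \mu_n$ be a form of $\mu_n$ over a
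  field $k$. Then $\ed_k(G) = 1$ if and only if $n$ is odd and the
  absolute Galois group of $k$ acts on the character group $\Z/n\Z$ of
  $G$ through $\{\pm 1\}$.
\end{cor}

\begin{proof}
  If $\ed_k(G) = 1$, realise $G$ in $GL_{2/k}$ with $G \cap Z = 1$,
  and let $\chi_1, \chi_2 \in \Z/n\Z$ be the weights of this
  representation over a separable closure of $k$. Then
  $\chi_1 - \chi_2$ generates $\Z/n\Z$. An element of the Galois group
  either fixes both weights, and so acts trivially, or exchanges them,
  and so acts by $-1$. The second case occurs since
  $G \not\cong \mu_n$. Hence $\chi_2 = -\chi_1$, so $2\chi_1$
  generates $\Z/n\Z$ and $n$ is odd.

  Conversely, under the stated conditions $G$ is the $n$-torsion of
  the norm one torus of a separable quadratic extension. This torus
  embeds in $SL_{2/k}$, and $G \cap Z = G \cap \mu_2$ is trivial
  because $n$ is odd. Since $\dim_k \lie(G) \leq 1$, Theorem
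  \ref{thm:main}(1) applies.
\end{proof}

For the constant group $\Z/n\Z$ with $n$ invertible in $k$, this
recovers \cite[Theorem 1.3(1)]{CHKZ}.

\end{document}
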